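# Homogenization and Gaussian fluctuations of random metrics along the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the Ricci flow on $\mathbb R^n$ for statistically homogeneous perturbations of the Euclidean metric. Such perturbations neither decay at infinity nor descend to a torus. If the initial metric is stationary, ergodic and $L^\infty$-close to the Euclidean metric, the Ricci–DeTurck flow converges almost surely to a deterministic flat metric. This gives a homogenization theorem for rapidly oscillating initial metrics. If the metric depends locally on independent random variables, the rate of convergence is $t^{-n/4}$, which is optimal, and the rescaled fluctuations converge to the linearized flow of a white noise. In this case the Ricci flow itself also converges.

**Contents**

Introduction

1. Random fields and their averages
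2. Linear parabolic equations and averaging of solutions
3. Homogenization of solutions of quasilinear parabolic systems
4. Homogenization of solutions of the Ricci–DeTurck flow

## Introduction

This article concerns the Ricci flow of a metric that looks statistically the same at every point of $\mathbb R^n$. The flow was introduced by Hamilton [Ham], and DeTurck [DeT] showed that a change of coordinates makes it strictly parabolic. Because it spreads out curvature, Carfora and Marzuoli [CM] proposed it as a way of averaging an inhomogeneous geometry; see also [BC]. For the linear heat equation, averaging is well understood. Stationary ergodic data converge to their mean, and weakly dependent data have Gaussian fluctuations of size $t^{-n/4}$.

On noncompact manifolds, Shi [Shi] constructed the flow for metrics of bounded curvature, and Simon [Sim] treated continuous metrics. Schnürer, Schulze and Simon [SSS] proved that the Ricci–DeTurck flow of a metric $C^0$-close to the Euclidean metric $\delta$ exists for all time. Koch and Lamm [KL] extended this to $L^\infty$ data. Without an assumption at infinity, these results give convergence to flat metrics only along subsequences. The metric becomes nearly constant on large balls, but the constant can drift forever (Remark 4.4). This leaves the following question.

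> Does the flow converge when the perturbation does not decay but is statistically homogeneous? If it does, at what rate, and what do the remaining fluctuations look like?

Convergence is known for perturbations that vanish at infinity [SSS] or lie in some $L^p$ with $p<\infty$ [App]. Chu and Lee [CL] treat related decaying data with small gradient concentration. Periodic perturbations are covered by the stability of flat tori, proved by Guenther, Isenberg and Knopf [GIK]; see also Šešum [Ses], and Lott [Lot] for the three-torus. These arguments use either a prescribed value at infinity or compactness. A stationary metric offers neither, the system has no comparison principle, and the limit is not known in advance. To our knowledge, the question has not been answered before, even for quasi-periodic metrics.

Our main result is the following (see Theorems 4.5 and 4.7 and Corollary 4.8).

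**Theorem.** *For each $n\ge2$ there is $\varepsilon(n)>0$ with the following property. Let $g_0$ be a measurable random metric on $\mathbb R^n$ with $|g_0-\delta|\le\varepsilon(n)$, and let $g(t)$ be its Ricci–DeTurck flow.*

1. *If $g_0$ is stationary and ergodic, there is a deterministic constant metric $\bar g$ such that, almost surely, $g(\lambda x,\lambda^2t)\to\bar g$ in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ as $\lambda\to\infty$.*
2. *If $g_0$ is a local field in the sense of Definition 1.4, there is a deterministic constant metric $\bar g$ such that*
$$\lambda^{n/2}\big(g(\lambda x,\lambda^2t)-\bar g\big)$$
*converges in law to the solution of the heat equation of $\bar g$ started from a tensor-valued white noise. The curvature is $O(t^{-1-n/4})$ in every moment, and this exponent is optimal. The associated Ricci flow converges almost surely to a complete flat metric.*

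In the first statement, smallness serves only to produce a global solution with scale-invariant bounds. Every stationary solution with such bounds converges (Theorem 4.2). In the second statement, smallness is also used in the proof, and we make no claim for large data.

The first section fixes the probabilistic setting and collects the concentration inequality and central limit theorem that we need. The second section deals with linear parabolic equations. We show there that lower-order terms which are small but critical for the scaling cost only a small power of time.

The third section proves convergence, homogenization and the central limit theorem for a class of quasilinear systems. The weighted $L^2$ estimate used there adapts a lemma of Deruelle, Schulze and Simon [DSS]. Bounding fluctuations by the sensitivity to each random variable is a standard method in stochastic homogenization; see Gloria and Otto [GO]. At large times the nonlinearity only renormalizes the limit and the covariance, as in the deterministic theory of Bricmont, Kupiainen and Lin [BKL].

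The last section applies these results to the Ricci–DeTurck flow and then to the Ricci flow. It includes an example in which $\bar g$ is explicit and differs from the usual averages of $g_0$.

## 1. Random fields and their averages

We use two classes of random fields, one for qualitative statements and one for quantitative ones. Throughout, $n\ge2$, $\nabla$ is the Euclidean derivative, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.

**Definition 1.1.** Let $(\Omega,\mathbb P)$ carry a measurable, measure-preserving and ergodic action $(\tau_y)_{y\in\mathbb R^n}$. A *stationary field* is a measurable map $f:\mathbb R^n\times\Omega\to\mathbb R^N$ with $f(x+y,\omega)=f(x,\tau_y\omega)$. Ergodicity is thus part of the definition. We write $\mathbb Ef$ for $\mathbb Ef(0)$.

If $f$ and $\nabla f$ are bounded, then $\mathbb E\nabla f=0$. We may therefore integrate by parts under the expectation.

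**Example 1.2.** The hull of a Bohr almost periodic function is a compact group, on which translations act ergodically for Haar measure. This defines a stationary field. Quasi-periodic functions are included, with no condition on the frequencies.

**Theorem 1.3** (Ergodic theorem; see [JKO, Chapter 7]). *If $f$ is stationary and $\mathbb E|f|<\infty$, then almost surely $f(\lambda\,\cdot)\to\mathbb Ef$ weakly in $L^1_{\rm loc}$ as $\lambda\to\infty$.*

For bounded $f$, the convergence is weak-$*$ in $L^\infty$. A Gaussian is a superposition of indicator functions of centred balls, so for $f\ge0$ and $b>0$ we also have, almost surely,
$$\limsup_{t\to\infty}\ t^{-n/2}\int e^{-b|y|^2/t}f(y)\,dy\le C_b\,\mathbb Ef. \tag{1.1}$$

**Definition 1.4.** Let $\omega=(\omega_z)_{z\in\mathbb Z^n}$ be independent and identically distributed. Let $\omega^z$ be obtained by replacing $\omega_z$ with an independent copy, and put
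$$D_zX=X(\omega)-X(\omega^z).$$
Consider bounded measurable fields with $f(x+z,\omega)=f(x,\tau_z\omega)$ for $z\in\mathbb Z^n$, where $\tau_z$ is the shift. Such a field is

- *local*, of range $\ell$, if $f(x,\cdot)$ depends only on the $\omega_z$ with $|z-x|\le\ell$;
- *quasi-local* if $|D_zf(x)|\le Ce^{-c|x-z|}$ for some $C,c>0$.

We write $\langle f\rangle=\int_{[0,1]^n}\mathbb Ef(x)\,dx$.

**Example 1.5.** The random checkerboard, equal to a bounded variable $\omega_z$ on $z+[0,1)^n$, is local. So is any bounded translation-covariant function of the points of a Poisson process that lie within a fixed distance of $x$.

The next two statements are classical. We include their short proofs.

**Proposition 1.6.** *For $2\le p<\infty$ and bounded functions $X,Y$ of $\omega$,*
$$\|X-\mathbb EX\|_p\le C_p\Big(\sum_z\|D_zX\|_p^2\Big)^{1/2},\qquad |\operatorname{Cov}(X,Y)|\le\sum_z\|D_zX\|_2\|D_zY\|_2 .$$

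*Proof.* Enumerate $\mathbb Z^n$ as $z_1,z_2,\dots$, and let $\mathcal F_j$ be generated by the first $j$ variables. The martingale differences of $X$ are $\mathbb E[D_{z_j}X\mid\mathcal F_j]$. The first inequality follows from the inequalities of Burkholder [Bur] and Minkowski. The second follows from orthogonality of martingale differences. ∎

The covariances of a quasi-local field thus decay exponentially. For such a field and a Schwartz function $\varphi:\mathbb R^n\to\mathbb R^N$, set
$$Q[f]=\int_{[0,1]^n}\int_{\mathbb R^n}\operatorname{Cov}(f(x),f(y))\,dy\,dx,\qquad S_\lambda(f,\varphi)=\lambda^{-n/2}\int\varphi(y/\lambda)\cdot(f-\mathbb Ef)(y)\,dy .$$

**Proposition 1.7.** *If $f$ is quasi-local, then $\|S_\lambda(f,\varphi)\|_2\le C\|\varphi\|_{L^2}$. As $\lambda\to\infty$, the variance of $S_\lambda(f,\varphi)$ tends to $\int\varphi\cdot Q[f]\varphi$, and $S_\lambda(f,\varphi)$ converges in law to the centred Gaussian with this variance.*

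*Proof.* The variance is
$$\lambda^{-n}\iint\varphi(x/\lambda)\cdot\operatorname{Cov}(f(x),f(y))\,\varphi(y/\lambda)\,dx\,dy.$$
Young's inequality gives the bound. Replacing $\varphi(y/\lambda)$ by $\varphi(x/\lambda)$ produces an error $O(\lambda^{-1})$. The function $x\mapsto\int\operatorname{Cov}(f(x),f(y))\,dy$ is periodic with mean $Q[f]$, so the variance converges as stated.

Let $f_L(x)=\mathbb E[f(x)\mid\omega_z,\ |z-x|\le L]$. Then $|f-f_L|\le Ce^{-cL/2}$, and hence
$$|D_z(f-f_L)(x)|\le Ce^{-cL/4}e^{-c|x-z|/2}.$$
Therefore $\|S_\lambda(f-f_L,\varphi)\|_2\to0$ as $L\to\infty$, uniformly in $\lambda$, and it suffices to treat $f_L$. The joint cumulant of $f_L(y_1),\dots,f_L(y_r)$ vanishes unless all the $y_i$ are within $2rL$ of one another. The $r$-th cumulant of $S_\lambda(f_L,\varphi)$ is therefore $O(\lambda^{n-rn/2})$, which tends to zero for $r\ge3$. ∎

## 2. Linear parabolic equations and averaging of solutions

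We need two linear facts. The first is that an equation in divergence form averages its initial data, whatever its coefficients. The second controls the effect of a localized change of data.

**Theorem 2.1** (Nash [Nas], Aronson [Aro]). *Let $A(x,t)$ be smooth and symmetric, with $\Lambda^{-1}\le A\le\Lambda$. The fundamental solution $p(x,t;y,s)\ge0$ of $\partial_t-\operatorname{div}A\nabla$ has integral $1$ in $y$, and*
$$p\le\frac{C}{(t-s)^{n/2}}\,e^{-\frac{|x-y|^2}{C(t-s)}},\qquad |p(x,t;y,s)-p(x,t;y',s)|\le\frac{C|y-y'|^\alpha}{(t-s)^{(n+\alpha)/2}},$$
*where $C,\alpha>0$ depend only on $n$ and $\Lambda$.*

**Corollary 2.2.** *Let $v$ be bounded, and suppose that $v(\lambda\,\cdot)$ converges weak-$*$ to a constant $\bar v$. Then, for all $R,T>0$,*
$$\sup_{|x|\le R\sqrt t}\Big|\int p(x,t;y,T)\,v(y)\,dy-\bar v\Big|\longrightarrow0\qquad(t\to\infty).$$

*Proof.* Consider the functions $y\mapsto t^{n/2}p(x,t;\sqrt t\,y,T)$ for $t\ge2T$ and $|x|\le R\sqrt t$. They are uniformly Hölder and dominated by a single Gaussian, so they form a relatively compact subset of $L^1$. Bounded weak-$*$ convergence is uniform on such a set. ∎

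Now let $w:\mathbb R^n\times[\frac12,\infty)\to\mathbb R^N$ be a smooth solution of
$$\partial_tw=A^{kl}\partial_k\partial_lw+b^k\partial_kw+cw. \tag{2.1}$$
The $A^{kl}$ are scalars with $\Lambda^{-1}\le A\le\Lambda$, while $b^k$ and $c$ are matrices. Assume that the coefficients are smooth and that, for some $\varepsilon\le1$ and all $j\ge0$,
$$t^{j/2}\big(\sqrt t\,|\nabla^{j+1}A|+\sqrt t\,|\nabla^jb|+t\,|\nabla^jc|\big)\le K_j\,\varepsilon. \tag{2.2}$$

**Proposition 2.3.** *For each $\theta>0$ there are $\kappa,\varepsilon_*\in(0,1]$, depending only on $\theta,n,N,\Lambda$ and the $K_j$, with the following property. Suppose that $\varepsilon\le\varepsilon_*$, and that $\int e^{2|x|}|w(x,t)|\,dx$ is locally bounded in $t$ and is at most $m$ for $t\in[\frac12,1]$. Then, for $t\ge1$ and $k\ge0$,*
$$|\nabla^kw(x,t)|\le C_k\,m\,t^{\theta-(n+k)/2}\,e^{-\kappa|x|/\sqrt t}.$$

*Proof.* After parabolic rescaling, all spatial derivatives of the coefficients of (2.1) are bounded. The standard interior estimates give
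$$|\nabla^kw(x,t)|\le C_k\,t^{-1-(n+k)/2}\int_{t/2}^t\int_{B(x,\sqrt t)}|w|,\qquad t\ge1. \tag{2.3}$$
Put
$$\rho_t(x)=\exp\big(\kappa\sqrt{1+|x|^2/t}\,\big),\qquad M(t)=\sup_{1/2\le s\le t}\int\rho_s|w(s)|.$$
Then $M$ is finite and $M(1)\le em$. Moreover $\rho_t(x)\le e\,\rho_s(y)$ whenever $s\le t$ and $|x-y|\le\sqrt t$. Thus (2.3) implies
$$\int\rho_t|\nabla w(t)|\le Ct^{-1/2}M(t),\qquad \rho_t|\nabla^kw(t)|\le C_k\,t^{-(n+k)/2}M(t). \tag{2.4}$$

Since the principal part is scalar, we have in the sense of distributions
$$\partial_t|w|\le A^{kl}\partial_k\partial_l|w|+|b||\nabla w|+|c||w| .$$
Also $\partial_t\rho_t\le0$ and $|\partial_k\partial_l(A^{kl}\rho_t)|\le C(\kappa+\varepsilon)\rho_t/t$. Integrating against $\rho_t$ and using (2.4), we obtain
$$M(t)\le M(1)+C(\kappa+\varepsilon)\int_1^tM(s)\,\frac{ds}s,$$
with $C$ independent of $\kappa$ and $\varepsilon$. Choose $\kappa,\varepsilon_*$ so that $C(\kappa+\varepsilon_*)\le\theta$. Gronwall's lemma gives $M(t)\le em\,t^\theta$, and (2.4) completes the proof. ∎

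## 3. Homogenization of solutions of quasilinear parabolic systems

In this section we study systems
$$\partial_tu=\partial_k\big(A^{kl}(u)\,\partial_lu\big)+B(u)[\nabla u,\nabla u] \tag{3.1}$$
for $u$ with values in an open set $\mathcal U\subset\mathbb R^N$ containing $0$. Here $A(u)$ is a symmetric positive definite $n\times n$ matrix, $B(u)$ is bilinear, and both are smooth in $u$. Expanding the divergence gives the equivalent form
$$\partial_tu=A^{kl}(u)\,\partial_k\partial_lu+\tilde B(u)[\nabla u,\nabla u]. \tag{3.2}$$
The system is invariant under translations and under $u\mapsto u(\lambda x,\lambda^2t)$.

**Definition 3.1.** A solution is *regular* if it is smooth on $\mathbb R^n\times(0,\infty)$, takes values in a compact subset of $\mathcal U$, and satisfies $|\nabla^ku|\le C_kt^{-k/2}$ for all $k$. For a random solution, the compact set and the constants must be deterministic.

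**Theorem 3.2.** *Let $u$ be a stationary regular solution with $\int_1^\infty\mathbb E|\nabla u|^2\,dt<\infty$. Then $\bar u=\lim_{t\to\infty}\mathbb Eu(t)$ exists, and almost surely $u(\lambda x,\lambda^2t)\to\bar u$ in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ as $\lambda\to\infty$.*

*Proof.* Let $F=B(u)[\nabla u,\nabla u]$. Then $\frac d{dt}\mathbb Eu=\mathbb EF$ is integrable on $[1,\infty)$, so $\bar u$ exists.

Let $p$ be the fundamental solution for the coefficients $A(u(x,t))$. For an integer $T\ge1$,
$$u(x,t)=\int p(x,t;y,T)\,u(y,T)\,dy+\int_T^t\!\!\int p(x,t;y,s)\,F(y,s)\,dy\,ds .$$
Fix $R$ and consider $|x|\le R\sqrt t$. By Theorem 1.3 and Corollary 2.2, the first term converges almost surely to $\mathbb Eu(T)$, uniformly in such $x$.

Split the second term at $s=(1-\sigma)t$, where $0<\sigma<\frac12$. Since $|F|\le C/s$, the later times contribute at most $C\sigma$. By Theorem 2.1, the earlier times contribute at most
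$$C_{R,\sigma}\,t^{-n/2}\int e^{-|y|^2/Ct}\,\mathcal E_T(y)\,dy,\qquad \mathcal E_T(y)=\int_T^\infty|\nabla u(y,s)|^2\,ds .$$
The field $\mathcal E_T$ is stationary and integrable. Hence (1.1) gives, almost surely,
$$\limsup_{t\to\infty}\ \sup_{|x|\le R\sqrt t}|u(x,t)-\mathbb Eu(T)|\le C_{R,\sigma}\,\mathbb E\mathcal E_T+C\sigma .$$
Let $T\to\infty$ and then $\sigma\to0$. This proves locally uniform convergence of the rescaled solutions. Their derivatives are locally uniformly bounded, so the convergence is smooth. ∎

We next compare two small solutions. The multiplier $\Psi$ in the proof comes from [DSS].

**Proposition 3.3.** *There are $\beta,C>0$, depending only on the system, with the following property. Let $u,v$ be regular solutions with $|u|,|v|\le\beta$. Let $\rho>0$ be locally Lipschitz with $|\nabla\rho|\le\mu\rho$, where $\mu>0$. Then, for $0<s\le t$,*
$$\int\rho\,|u-v|^2(t)\le2e^{C\mu^2(t-s)}\int\rho\,|u-v|^2(s).$$
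*This also holds for $s=0$ if $u$ and $v$ attain initial values in $L^2_{\rm loc}$.*

*Proof.* Replacing $\rho$ by $\min(\rho,Re^{-\mu|x|})$ and letting $R\to\infty$ at the end, we may assume that $\rho$ is integrable. Put $w=u-v$ and $H^2=|\nabla u|^2+|\nabla v|^2$. Then
$$\partial_tw=\partial_k\big(A^{kl}(u)\partial_lw+G^k\big)+F,\qquad |G|\le CH|w|,\qquad |F|\le CH|\nabla w|+CH^2|w| .$$
Let $\Psi=1+(|u|^2+|v|^2)/\beta$. For small $\beta$ we have $1\le\Psi\le2$, and (3.1) gives
$$\partial_t\Psi\le\operatorname{div}J-\frac c\beta H^2,\qquad |J|+|\nabla\Psi|\le CH,$$
where $J=\beta^{-1}\big(A(u)\nabla|u|^2+A(v)\nabla|v|^2\big)$. The constants $c,C>0$ do not depend on $\beta$. Integration by parts yields
$$\frac d{dt}\int\rho\Psi|w|^2\le\int\rho\Big[-c|\nabla w|^2+C(H+\mu)|w||\nabla w|+CH(H+\mu)|w|^2-\frac c\beta H^2|w|^2\Big].$$
By Young's inequality, the bracket is at most $C\mu^2|w|^2+(C-c/\beta)H^2|w|^2$. Choose $\beta\le c/C$ and apply Gronwall's lemma. The case $s=0$ follows by letting $s\to0$. ∎

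For the rest of the section we assume that small data can be flowed.

**Hypothesis 3.4.** There are $\varepsilon_0>0$ and constants $c_k\ge1$ such that every measurable $u_0$ with $|u_0|\le\varepsilon\le\varepsilon_0$ is attained in $L^2_{\rm loc}$ by a regular solution satisfying
$$|\nabla^ku|\le c_k\,\varepsilon\,t^{-k/2}\qquad(k\ge0).$$

We decrease $\varepsilon_0$ so that $c_0\varepsilon_0\le\beta$. By Proposition 3.3, this solution is unique. It therefore commutes with translations and parabolic dilations. By the same proposition and the derivative bounds, it depends continuously in $C^\infty_{\rm loc}$ on $u_0\in L^2_{\rm loc}$. In particular, stationary data give stationary solutions.

For these solutions, the inequality for $\Psi$ with $v=0$ gives $\frac d{dt}\mathbb E|u|^2\le-c\,\mathbb E|\nabla u|^2$. Thus Theorem 3.2 applies to all stationary data with $|u_0|\le\varepsilon_0$.

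**Corollary 3.5.** *If $u_0$ is Bohr almost periodic and $|u_0|\le\varepsilon_0$, then $u(t)$ converges to a constant uniformly on $\mathbb R^n$.*

*Proof.* Let $\bar u$ be the limit for the stationary field defined by the hull of $u_0$. Apply Proposition 3.3 with the weights $e^{-|x-x_0|}$. Together with the gradient bound, it shows that $u_0\mapsto u(T)$ is continuous in the uniform norm. Hence $|u(T)-\bar u|^2$ is almost periodic, with mean $m_T=\mathbb E|u(T)-\bar u|^2$. By Theorem 3.2, $m_T\to0$.

Now apply Proposition 3.3 on $[T,t]$, with $v=\bar u$ and $\rho=t^{-n/2}e^{-|x-x_0|/\sqrt t}$. Averages of an almost periodic function converge uniformly with respect to their centre, so
$$\limsup_{t\to\infty}\ \sup_{x_0}\int\rho\,|u(t)-\bar u|^2\le Cm_T .$$
Let $T\to\infty$ and use $|\nabla u|\le Ct^{-1/2}$. ∎

We now allow the statistics of the data to vary slowly. Let $f(x,y,\omega)$ be a stationary field in $y$ for each $x$. Assume that
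$$|f|\le\varepsilon_0/c_0,\qquad |f(x,y,\omega)-f(x',y,\omega)|\le\varpi(|x-x'|) \tag{3.3}$$
for a bounded modulus of continuity $\varpi$. Let $u^x$ be the solution with datum $f(x,\cdot)$, and let $\bar u(x)$ be its limit. Taking expectations in Proposition 3.3 with $\rho=e^{-\mu|y|}$ and letting $\mu\to0$ gives $|\bar u(x)-\bar u(x')|\le\sqrt2\,\varpi(|x-x'|)$. Also $|\bar u|\le\varepsilon_0$, so there is a solution $U$ with datum $\bar u$.

**Theorem 3.6.** *As $\eta\to0$, the solution $u_\eta$ with datum $f(x,x/\eta)$ converges to $U$ in probability in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$.*

*Proof.* Fix $T\ge1$ and $x\in\mathbb R^n$. The function $(y,s)\mapsto u_\eta(\eta y,\eta^2s)$ is the solution with datum $f(\eta y,y)$. Comparing it with $u^x$ gives
$$\int e^{-|y-x/\eta|}\,|u_\eta(\eta y,\eta^2T)-u^x(y,T)|^2\,dy\le2e^{CT}\int e^{-|y|}\varpi(\eta|y|)^2\,dy .$$
The right side tends to zero, and both functions on the left are uniformly Lipschitz in $y$. Hence
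$$u_\eta(x,\eta^2T)-u^x(x/\eta,T)\longrightarrow0$$
uniformly in $x$ and $\omega$. Moreover $U(\eta^2T)\to\bar u$ in $L^2(e^{-|x|}dx)$.

Apply Proposition 3.3 to $u_\eta$ and $U$ on $[\eta^2T,t]$. By stationarity of each $u^x$,
$$\limsup_{\eta\to0}\ \mathbb E\int e^{-|x|}\,|u_\eta-U|^2(t)\,dx\le2e^{Ct}\int e^{-|x|}\,\mathbb E|u^x(T)-\bar u(x)|^2\,dx .$$
By Theorem 3.2 and dominated convergence, the right side tends to zero as $T\to\infty$. The uniform derivative bounds upgrade this convergence to the one stated. ∎

We turn to local data. Fix $\theta=\frac18$, let $\kappa$ be given by Proposition 2.3 for the equation arising in the next proof, and put
$$e_t(x)=t^{-n/2}e^{-\kappa|x|/\sqrt t}.$$
From here on, constants may depend on the system, the range $\ell$, and the indices $k$ and $p$. They do not depend on $\varepsilon$.

**Lemma 3.7.** *There is $\varepsilon_1>0$, independent of $\ell$, such that if $u_0$ is local and $|u_0|\le\varepsilon\le\varepsilon_1$, then*
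$$|D_z\nabla^ku(x,t)|\le C\varepsilon\,t^{\theta-k/2}\,e_t(x-z)\qquad(t\ge1).$$

*Proof.* The function $w=D_zu$ is the difference of two solutions whose data agree outside $B(z,\ell)$. Proposition 3.3 with $\rho=e^{6|x-z|}$, followed by the Cauchy–Schwarz inequality, gives
$$\int e^{2|x-z|}|w(t)|\le C\varepsilon e^{Ct}.$$
Subtracting the two copies of (3.2) gives an equation (2.1) for $w$. By Hypothesis 3.4, its coefficients satisfy (2.2) with constants independent of $\ell$. Now apply Proposition 2.3. ∎

The loss $t^\theta$ in this lemma does not appear in the final result.

**Theorem 3.8.** *Let $u_0$ be local, with $|u_0|\le\varepsilon\le\varepsilon_1$. There are a deterministic $\bar u\in\mathbb R^N$ and a positive semidefinite matrix $Q$ with the following properties.*

1. *For $t\ge1$, $k\ge0$ and $p<\infty$,*
$$\|\nabla^k(u-\bar u)(x,t)\|_p\le C\varepsilon\,t^{-n/4-k/2},\qquad |\mathbb Eu(x,t)-\bar u|\le C\varepsilon\,t^{-n/2}.$$
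2. *The fields $Z^\lambda(x,t)=\lambda^{n/2}\big(u(\lambda x,\lambda^2t)-\bar u\big)$ converge in law in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ to*
$$Z(x,t)=\int\bar G_t(x-y)\,\xi(dy).$$
*Here $\bar G$ is the heat kernel of $A^{kl}(\bar u)\partial_k\partial_l$, and $\xi$ is an $\mathbb R^N$-valued white noise with covariance $Q$.*
3. *For $v\in\mathbb R^N$,*
$$\big|(v\cdot Qv)^{1/2}-(v\cdot Q[u(1)]v)^{1/2}\big|\le C\varepsilon^2|v|.$$

*Proof.* **Step 1: from fluctuations to the mean.** Suppose that, for some $a>0$ and all $k,p$,
$$\|\nabla^k(u-\mathbb Eu)(x,t)\|_p\le C\varepsilon\,t^{-a-k/2}\qquad(t\ge1). \tag{3.4}$$
The function $\mathbb Eu(\cdot,t)$ is periodic, and its derivatives of order $j$ are $O(\varepsilon t^{-j/2})$ for every $j$. On the torus, a function of mean zero and its lower derivatives are bounded by any higher derivative. Hence $\mathbb Eu-\langle u\rangle$ and all its spatial derivatives are $O(\varepsilon t^{-m})$ for every $m$. It follows that
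$$\Big|\frac d{dt}\langle u\rangle\Big|\le C\langle|\nabla u|^2\rangle\le C\varepsilon^2t^{-1-2a}.$$
Thus $\bar u=\lim_{t\to\infty}\langle u(t)\rangle$ exists, and
$$|\mathbb Eu-\bar u|\le C\varepsilon\,t^{-2a},\qquad \|\nabla^k(u-\bar u)\|_p\le C\varepsilon\,t^{-a-k/2}. \tag{3.5}$$
Since $\sum_ze_t(x-z)^2\le Ct^{-n/2}$ for $t\ge1$, Lemma 3.7 and Proposition 1.6 give (3.4) with $a=\frac n4-\theta$. So (3.5) holds for this value of $a$.

**Step 2: sensitivity of the nonlinearity.** Let $P_t$ denote convolution with $\bar G_t$. Write (3.2) as
$$\partial_tu=A^{kl}(\bar u)\,\partial_k\partial_lu+\mathcal N,\qquad \mathcal N=\big(A^{kl}(u)-A^{kl}(\bar u)\big)\partial_k\partial_lu+\tilde B(u)[\nabla u,\nabla u].$$
At time $s$, the quantity $s^{1+k/2}\nabla^k\mathcal N$ is a smooth function of the bounded jet
$$\mathcal J=\big(s^{j/2}\nabla^j(u-\bar u)\big)_{0\le j\le k+2}.$$
This function and its differential vanish at $\mathcal J=0$. Consequently
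$$s^{1+k/2}|D_z\nabla^k\mathcal N|\le C\big(|\mathcal J(\omega)|+|\mathcal J(\omega^z)|\big)\,|D_z\mathcal J| .$$
Estimate the first factor by (3.5) and the second by Lemma 3.7. With $\gamma=\frac n4-2\theta\ge\frac14$, this gives
$$\|D_z\nabla^k\mathcal N(y,s)\|_p\le C\varepsilon^2\,s^{-1-\gamma-k/2}\,e_s(y-z)\qquad(s\ge1). \tag{3.6}$$

We also need two convolution bounds:
$$\bar G_{t-s}*e_s\le Ce_t\quad\big(\tfrac t2\le s<t\big),\qquad |\nabla^k\bar G_{t-s}|*e_s\le Ct^{-k/2}e_t\quad\big(s\le\tfrac t2\big). \tag{3.7}$$
Both follow from $e_t(x-y)\le e_t(x)e^{\kappa|y|/\sqrt t}$. For the first, use $e_s\le Ce_t$. For the second, use $|\nabla^k\bar G_{t-s}|\le Ct^{-k/2}e_t$ and $\int e_s(y)e^{\kappa|y|/\sqrt t}\,dy\le C$.

For $1\le T\le t$, put
$$R_T(t)=u(t)-P_{t-T}u(T)=\int_T^tP_{t-s}\,\mathcal N(s)\,ds .$$
Let derivatives fall on $\mathcal N$ when $s\ge t/2$, and on the kernel otherwise. By (3.6), (3.7) and Minkowski's inequality,
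$$\|D_z\nabla^kR_T(x,t)\|_p\le C\varepsilon^2\,T^{-\gamma}\,t^{-k/2}\,e_t(x-z).$$
Proposition 1.6 now gives, with $C$ independent of $T$,
$$\|\nabla^k(R_T-\mathbb ER_T)(x,t)\|_p\le C\varepsilon^2\,T^{-\gamma}\,t^{-n/4-k/2}. \tag{3.8}$$

**Step 3: the rate.** By Lemma 3.7 at time $1$ and (3.7),
$$|D_z\nabla^kP_{t-1}u(1)|(x)\le C\varepsilon\,t^{-k/2}e_t(x-z).$$
Together with Proposition 1.6 and (3.8) for $T=1$, this proves (3.4) with $a=\frac n4$. Step 1 then gives assertion 1.

**Step 4: the limit law.** By assertion 1, every spatial derivative of $Z^\lambda$ has bounded moments. The bounds are uniform in $x$, and in $t$ in a compact interval as soon as $\lambda^2t\ge1$. By (3.2), the same holds for time derivatives. Sobolev embedding shows that the laws of $Z^\lambda$ are tight in $C^\infty_{\rm loc}$ as $\lambda\to\infty$. It remains to identify the finite-dimensional distributions.

Fix $T\ge1$, $v\in\mathbb R^N$ and $(x,t)$. By Lemma 3.7, the field $u(T)$ is quasi-local. Put $Q_T=Q[u(T)]$. We have
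$$v\cdot Z^\lambda(x,t)=S_\lambda\big(u(T),\bar G_{t-T/\lambda^2}(x-\cdot)\,v\big)+\lambda^{n/2}\,v\cdot\big(R_T-\mathbb ER_T+\mathbb Eu-\bar u\big)(\lambda x,\lambda^2t).$$
The term involving $\mathbb Eu-\bar u$ is $O(\lambda^{-n/2})$. By Proposition 1.7, replacing $\bar G_{t-T/\lambda^2}$ by $\bar G_t$ produces an error that tends to zero in $L^2(\mathbb P)$. Hence (3.8) gives
$$\limsup_{\lambda\to\infty}\big\|v\cdot Z^\lambda(x,t)-S_\lambda\big(u(T),\bar G_t(x-\cdot)\,v\big)\big\|_2\le C\varepsilon^2\,T^{-\gamma}\,t^{-n/4}|v|. \tag{3.9}$$

Apply (3.9) at $(x,t)=(0,1)$ for two times $T\le T'$, and use the convergence of variances in Proposition 1.7. We find
$$\big|(v\cdot Q_Tv)^{1/2}-(v\cdot Q_{T'}v)^{1/2}\big|\le C\varepsilon^2T^{-\gamma}|v| .$$
Thus $Q=\lim_{T\to\infty}Q_T$ exists, and assertion 3 holds.

For fixed $T$, Proposition 1.7 and linearity in the test function show that finitely many of the variables $S_\lambda$ in (3.9) converge jointly. Their limit is the corresponding family of Gaussian integrals with covariance $Q_T$. Letting $T\to\infty$ in (3.9) proves assertion 2. ∎

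## 4. Homogenization of solutions of the Ricci–DeTurck flow

We now apply the previous section to metrics. The Ricci–DeTurck flow with Euclidean background is
$$\partial_tg=-2\operatorname{Ric}(g)+\mathcal L_Wg,\qquad W^k=g^{ij}\Gamma^k_{ij}. \tag{4.1}$$
By [Shi, Lemma 2.1], it can be written
$$\partial_tg_{ij}=g^{kl}\partial_k\partial_lg_{ij}+(g^{-1}*g^{-1}*\nabla g*\nabla g)_{ij},$$
where $*$ denotes contractions. This has the form (3.2), with $u=g-\delta$ and $A(u)=g^{-1}$. A solution is regular precisely when
$$\Lambda^{-1}\delta\le g\le\Lambda\delta,\qquad |\nabla^kg|\le C_k\,t^{-k/2}\quad(k\ge1) \tag{4.2}$$
for some constants $\Lambda$ and $C_k$.

The energy condition of Theorem 3.2 holds for this system however large $\Lambda$ is.

**Proposition 4.1.** *A stationary solution of (4.1) satisfying (4.2) obeys*
$$\int_0^\infty\mathbb E|\nabla g|^2\,dt\le C(n,\Lambda).$$

*Proof.* Let $\phi=\sum_ig^{ii}$. Shi's computation [Shi, Lemma 2.2], recalled in [SSS, Section 3], gives
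$$\partial_t\phi=g^{kl}\partial_k\partial_l\phi-2\sum_ig^{kp}g^{lq}\,\Gamma^i_{kl}\Gamma^i_{pq}.$$
Since $\partial_kg_{ij}=g_{jp}\Gamma^p_{ki}+g_{ip}\Gamma^p_{kj}$, the last term is at most $-c|\nabla g|^2$, where $c=c(n,\Lambda)>0$. Integrating by parts under the expectation, we obtain
$$\frac d{dt}\mathbb Ee^{K\phi}\le K\,\mathbb E\Big[e^{K\phi}\big(-K\Lambda^{-1}|\nabla\phi|^2+C|\nabla g||\nabla\phi|-c|\nabla g|^2\big)\Big].$$
For $K=K(n,\Lambda)$ large, the right side is at most $-\frac12cK\,\mathbb E|\nabla g|^2$. Integrate in time and use $0\le\phi\le n\Lambda$. ∎

**Theorem 4.2.** *For every stationary solution of (4.1) satisfying (4.2), there is a deterministic constant metric $\bar g$ such that, almost surely, $g(\lambda x,\lambda^2t)\to\bar g$ in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$.*

*Proof.* Combine Proposition 4.1 with Theorem 3.2. The limit is positive definite by (4.2). ∎

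Such solutions are provided by the following result.

**Theorem 4.3** (Koch–Lamm [KL, Section 4]). *There is $\varepsilon_0(n)>0$ with the following property. If $h_0=g_0-\delta$ is measurable and $|h_0|\le\varepsilon\le\varepsilon_0$, then (4.1) has a smooth solution $g=\delta+h$ on $\mathbb R^n\times(0,\infty)$ such that*
$$|\nabla^kh|\le c_k\,\varepsilon\,t^{-k/2},\qquad \sup_x\int_0^1\!\!\int_{B(x,1)}|\nabla h|^2\le C\varepsilon^2,\qquad |h(t)-e^{t\Delta}h_0|\le C\varepsilon^2 .$$
*It satisfies*
$$h(t)=e^{t\Delta}h_0+\int_0^te^{(t-s)\Delta}(F_0+\operatorname{div}F_1)\,ds,$$
*where $|F_0|\le C|\nabla h|^2$ and $|F_1|\le C|h||\nabla h|$.*

As $t\to0$, we have $\int_0^t\int e^{-|x|}|\nabla h|^2\to0$. The contribution of $F_0$ therefore tends to zero in $L^1(e^{-|x|}dx)$. That of $F_1$ tends to zero in $L^2(e^{-|x|}dx)$, by the energy inequality for the heat equation. Since $h$ is bounded, $h(t)\to h_0$ in $L^2_{\rm loc}$. Thus Hypothesis 3.4 holds. We call $g$ *the Ricci–DeTurck flow of $g_0$*.

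**Remark 4.4.** Smallness alone does not imply convergence. Take $h_0=\sigma\cos\big(\log\log(3+|x|)\big)\,\delta$. As $t\to\infty$, the values $e^{t\Delta}h_0(0)$ accumulate at both $\sigma\delta$ and $-\sigma\delta$. The nonlinear correction is $O(\sigma^2)$, so $g(0,t)$ has no limit when $\sigma>0$ is small.

**Theorem 4.5.** *There is $\varepsilon(n)>0$ such that the following statements hold for initial metrics within $\varepsilon(n)$ of $\delta$.*

1. *If $g_0$ is stationary, its Ricci–DeTurck flow converges almost surely, in the sense of Theorem 4.2, to a deterministic constant metric $\bar g$.*
2. *If $g_0$ is Bohr almost periodic, its flow converges to a constant metric uniformly on $\mathbb R^n$.*
3. *Let $g_0(x,y,\omega)$ be stationary in $y$ and uniformly continuous in $x$, as in (3.3). Let $\bar g(x)$ be the limit associated with $g_0(x,\cdot)$. As $\eta\to0$, the flows of $g_0(x,x/\eta)$ converge in probability, in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$, to the flow of $\bar g(x)$.*

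*Proof.* These are Theorem 4.2, Corollary 3.5 and Theorem 3.6, applied to the solutions of Theorem 4.3. ∎

**Example 4.6.** Let $n=3$ and
$$g_0=dx^2+e^{2v_0(x)}dy^2+e^{-2v_0(x)}dz^2,$$
where $v_0$ is stationary, small, and smooth with bounded derivatives. Periodic warped products of this type were studied in [CIJ].

The proof of Proposition 3.3 is local in time, so the flow agrees with the classical short-time solution and is smooth up to $t=0$. By uniqueness, it remains diagonal and independent of $y$ and $z$. The function $\log(g_{22}g_{33})$ solves $\partial_t\psi=g^{11}\partial_x^2\psi$, so it remains zero.

Write $g=ds^2+e^{2v}dy^2+e^{-2v}dz^2$, with $ds=\sqrt{g_{11}}\,dx$. Up to a Lie derivative in the $x$-direction, the equations are
$$\partial_tv=v_{ss},\qquad \partial_t(ds)=2v_s^2\,ds .$$
If $\chi''=2\chi$, then $\partial_t(\chi(v)\,ds)=d(\chi'(v)v_s)$, and the Lie derivative adds another exact form. Hence the two means $\mathbb E\big[\sqrt{g_{11}}\,e^{\pm\sqrt2v}\big]$ are conserved. Letting $t\to\infty$ gives
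$$\bar g_{11}=\mathbb Ee^{\sqrt2v_0}\cdot\mathbb Ee^{-\sqrt2v_0},\qquad \bar g_{22}=\bar g_{33}^{-1}=\bigg(\frac{\mathbb Ee^{\sqrt2v_0}}{\mathbb Ee^{-\sqrt2v_0}}\bigg)^{1/\sqrt2}.$$
Unless $v_0$ is constant, $\bar g_{11}>1$, although $(g_0)_{11}\equiv1$. So $\bar g$ is not the arithmetic, harmonic or geometric mean of $g_0$.

**Theorem 4.7.** *There is $\varepsilon(n)>0$ with the following property. If $g_0$ is local and $|g_0-\delta|\le\varepsilon(n)$, there are a deterministic constant metric $\bar g$ and a covariance $Q$ on symmetric matrices for which the following statements hold.*

1. *For $t\ge1$, $k\ge0$ and $p<\infty$,*
$$\|\nabla^k(g-\bar g)(x,t)\|_p\le Ct^{-n/4-k/2},\qquad \|\operatorname{Rm}(x,t)\|_p\le Ct^{-1-n/4}.$$
2. *Let $Z=e^{t\Delta_{\bar g}}\xi$, where $\xi$ is a white noise with covariance $Q$. Then, jointly in law in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$,*
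$$\lambda^{n/2}(g-\bar g)(\lambda x,\lambda^2t)\to Z,\qquad \lambda^{2+n/2}\operatorname{Rm}(\lambda x,\lambda^2t)\to \operatorname{Rm}'_{\bar g}(Z),$$
*where $\operatorname{Rm}'_{\bar g}$ is the linearization of the curvature tensor at $\bar g$.*
3. *If $g_0=\delta+\sigma f$ for a fixed local field $f$, then $\sigma^{-2}Q\to Q[f]$ as $\sigma\to0$. If $Q[f]$ is positive definite and $\sigma>0$ is small, then $t^{1+n/4}\operatorname{Scal}(0,t)$ converges in law to a centred Gaussian of positive variance. In particular, the rate $t^{-n/4}$ for the metric and the rate $t^{-1-n/4}$ for the curvature are optimal.*

*Proof.* The assertions about $g$ in 1 and 2 are Theorem 3.8. Those about curvature follow from the expansion
$$\operatorname{Rm}(g)=\operatorname{Rm}'_{\bar g}(g-\bar g)+O\big(|g-\bar g||\nabla^2g|+|\nabla g|^2\big)$$
and its derivatives.

For 3, Theorem 4.3 shows that $\sigma^{-1}h(1)\to e^\Delta f$ uniformly. By Lemma 3.7 and Proposition 1.6, the covariances of $\sigma^{-1}h(1)$ decay exponentially, uniformly in $\sigma$. Dominated convergence gives
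$$\sigma^{-2}Q[h(1)]\to Q[e^\Delta f].$$
Since $S_\lambda(e^\Delta f,\varphi)=S_\lambda(f,e^{\Delta/\lambda^2}\varphi)$, Proposition 1.7 shows that $Q[e^\Delta f]=Q[f]$. Assertion 3 of Theorem 3.8 now gives $\sigma^{-2}Q\to Q[f]$.

In $\bar g$-orthonormal coordinates, the linearized scalar curvature is $\partial_i\partial_jZ_{ij}-\Delta\operatorname{tr}Z$. Its value at $(0,1)$ is the integral of the tensor $\nabla^2\bar G_1-(\Delta\bar G_1)\bar g$ against $\xi$. This tensor is not identically zero when $n\ge2$. The variance is therefore positive whenever $Q$ is positive definite. ∎

For the checkerboard of Example 1.5, $Q[f]$ is the covariance of $\omega_0$. The condition in assertion 3 then says that the law of $\omega_0$ is not supported in an affine hyperplane.

Finally, we remove the DeTurck term. By (4.2), $|W|\le Ct^{-1/2}$ and $|\nabla W|\le C_*t^{-1}$ for deterministic constants $C$ and $C_*$. The equation
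$$\partial_t\Phi_t=-W(\Phi_t,t),\qquad \Phi_1=\mathrm{id},$$
therefore defines diffeomorphisms of $\mathbb R^n$, and $\hat g(t)=\Phi_t^*g(t)$ solves $\partial_t\hat g=-2\operatorname{Ric}(\hat g)$.

**Corollary 4.8.** *Under the assumptions of Theorem 4.7, the Ricci flow $\hat g(t)$ converges almost surely in $C^\infty_{\rm loc}(\mathbb R^n)$ to a complete flat metric. If $n\ge3$, the diffeomorphisms $\Phi_t$ also converge almost surely in $C^\infty_{\rm loc}$.*

*Proof.* Fix $0<\nu<\frac16$ with $4C_*\nu\le1$. For $j\ge0$ and $z\in\mathbb Z^n$, let $M_{j,z}$ be the $C^k$ norm of $Z^{2^j}$ on $(z+[0,1]^n)\times[1,4]$. By Step 4 of the proof of Theorem 3.8, the moments of $M_{j,z}$ are bounded uniformly in $j$ and $z$. For $p\nu>n$,
$$\sum_{j,z}\mathbb E\big(4^{-j\nu}(1+|z|)^{-\nu}M_{j,z}\big)^p<\infty .$$
Hence there are almost surely finite random variables $X_k$ such that
$$|\nabla^k(g-\bar g)(x,t)|\le X_k\,(1+|x|)^\nu\,t^{\nu-n/4-k/2}\qquad(t\ge1).$$
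Since $|\Phi_t(x)-x|\le C\sqrt t$, it follows that
$$|\nabla^kW|(\Phi_t(x),t)\le X_k'\,(1+|x|)^\nu\,t^{3\nu/2-n/4-(k+1)/2}. \tag{4.3}$$

For $k\ge1$, this bound is integrable on $[1,\infty)$, locally uniformly in $x$. Differentiate the equation for $\Phi_t$ and apply Gronwall's lemma inductively. All spatial derivatives of $\Phi_t$ of positive order then converge locally uniformly. Thus $\Phi_t-\Phi_t(0)$ converges smoothly to a map $\Theta$. The function $x\mapsto g(\Phi_t(x),t)$ converges smoothly to $\bar g$, so $\hat g(t)\to\Theta^*\bar g$.

To prove completeness, put $t_0=(1+|x|)^{4\nu}$. Use $|\nabla W|\le C_*/t$ before time $t_0$ and (4.3) afterwards. Since $\frac{3\nu}2-\frac n4\le-\frac14$, we obtain
$$\int_1^\infty|\nabla W|(\Phi_t(x),t)\,dt\le C_*\log t_0+4X_1'(1+|x|)^\nu t_0^{-1/4}\le\log(1+|x|)+4X_1' .$$
Consequently $D\Theta$ is invertible, and $\Theta^*\bar g\ge c(\omega)(1+|x|)^{-2}\delta$ for some $c(\omega)>0$. The limit is therefore a complete flat metric.

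If $n\ge3$, the bound (4.3) is also integrable for $k=0$. Then $\Phi_t(0)$ converges, and so does $\Phi_t$. ∎
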